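\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\bG}{\overline\Gamma}

\begin{document}
\title[Necessity of Galois scaffolds]{The necessity of Galois scaffolds for freeness in arbitrary $p$-extensions of characteristic $p$ local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galois scaffolds are used to prove that a ring of integers is free over its associated order. We prove a converse, with no hypothesis on the Galois group. Let $L/K$ be a fully ramified Galois extension of degree $p^r$ of local fields of characteristic $p\geq17$, and suppose that its ring of integers is free. Then $L/K$ has a Galois scaffold, unless the residue modulo $p^r$ of its largest ramification number lies in one of two explicit families. Every residue in the first family is a true exception. The second can arise only for nonabelian groups.
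\end{abstract}
\maketitle

\section{Introduction}

Let $L/K$ be a fully ramified Galois extension of characteristic $p$ local fields, with group $G$ of order $n=p^r$, and let $\euA_{L/K}=\{\xi\in K[G]:\xi\euO_L\subseteq\euO_L\}$. For $r=1$, the extensions in which $\euO_L$ is free over $\euA_{L/K}$ were found in \cite{aiba,deSmit}. In higher degree the problem has been approached through Galois scaffolds \cite{elder}. A scaffold of high precision reduces freeness to a numerical condition \cite{BCE}, and every $p$-group is the group of some extension with a scaffold \cite{EK}. However, Byott and Elder \cite{BE} showed that scaffolds can already fail to exist in degree $p^2$. So one would like to know how many free rings of integers the method misses.

The closest work is that of Bondarko, whose semistable extensions \cite{bon2} are exactly those with a scaffold, by a theorem of Keating \cite{keating}. For abelian $G$, Bondarko settled the freeness problem when the different is generated by an element of $K$ \cite{bon1}. In \cite{bon3}, again for abelian $G$, he showed under further hypotheses that a free ideal forces semistability, and that some hypothesis is needed. Here we treat all $p$-groups.

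Let $\euP_L^d$ be the different, and let $b$ be the least nonnegative residue of $-d-1$ modulo $n$. This is the residue of the largest lower ramification number whenever the upper ramification numbers are integers, as they will turn out to be.

\begin{theorem}\label{main}
Let $p\geq17$, and let $L/K$ be any fully ramified Galois extension of degree $p^r$ of characteristic $p$ local fields with perfect residue field. If $\euO_L$ is free over $\euA_{L/K}$, then $L/K$ has a Galois scaffold, except possibly when
\begin{enumerate}
\item[(i)] $b=p^k-1$ with $r/2\leq k<r$, or
\item[(ii)] $G$ is nonabelian, and $b\mid p^k+1$ and $b^2>p^k$ for some $2\leq k<r$.
\end{enumerate}
\end{theorem}

This is proved in \S3. In \S4 we give, for each residue in (i), an abelian extension with free ring of integers and no scaffold. So the list of exceptions is exact for abelian extensions. We do not know whether (ii) occurs, and we do not treat $p<17$.

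For small residues we get a complete answer to the freeness problem. Let $\mathcal S(n)$ be the set of residues defined in \cite{byott} and recalled in \S2.1. It contains the divisors of $p^k-1$ for $1\leq k\leq r$.

\begin{corollary}\label{iff}
Let $p\geq17$, $b<p$ and $(r,b)\neq(2,p-1)$. Then $\euO_L$ is free over $\euA_{L/K}$ if and only if $L/K$ has a Galois scaffold and $b\in\mathcal S(n)$.
\end{corollary}

The proof has three steps. At the first subfield without a scaffold there is an obstruction, which takes one of four forms (\S2.2). A determinant estimate shows that freeness makes the upper ramification numbers integers (\S2.4). Each obstruction then imposes conditions on the base $p$ digits of the multiples of $-1/b$, and we solve these (\S3).

\subsection{Notation}
Let $K=\kappa((t))$ with $\kappa$ perfect. Refine the ramification filtration to a central series, with fixed fields $K=K_0\subset\cdots\subset K_r=L$. Let $\sigma_i$ generate $\Gal(K_i/K_{i-1})$, with ramification number $b_i$. The upper ramification numbers are $b^{(1)}=b_1$ and $b^{(i+1)}=b^{(i)}+(b_{i+1}-b_i)/p^i$. Choose $X_i\in K_i$ with $\sigma_iX_i=X_i+1$ and $v_{K_i}(X_i)=-b_i$.

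For $0\leq s<n$ write $s=\sum s_{(k)}p^k$ in base $p$, and call $s_{(k)}$ the $p^k$-digit of $s$. Write $s\preceq s'$ if $s_{(k)}\leq s'_{(k)}$ for all $k$. Put $\mathbb X^s=\prod_k X_{r-k}^{s_{(k)}}$. For each $u\in\mathbb Z$ there is a unique \emph{monomial}
$$e_u=t^a\,\mathbb X^{s(u)}\quad\text{with}\quad v_L(e_u)=u.$$
Hilbert's formula for the different gives $s(b)=n-1$. If the $b^{(i)}$ are integers, then $b_i\equiv b\bmod p^i$, and so
\begin{equation}\label{h}
s(u)\equiv hu\bmod n,\qquad\text{where } hb\equiv-1\bmod n,\quad 0<h<n.
\end{equation}
Let $\|x\|$ be the distance from $x$ to the nearest integer.

\subsection{Galois scaffolds and the tensor square}
The following device is due to Bondarko \cite{bon1,bon2}. Identify $L\otimes_KL$ with the ring of functions $G\to L$ by $(x\otimes y)(\sigma)=x\sigma(y)$. Abbreviate $x\otimes1$ to $x$ and $1\otimes x$ to $x'$, and put $\Delta x=x-x'$. Let $V_L$ be the subring of $K$-valued functions. For $\varphi\in V_L$, the element $\xi_\varphi=\sum\varphi(\sigma)\sigma$ of $K[G]$ acts on $L$ by $y\mapsto(1\otimes\Tr)(\varphi y')$.

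Each $\varphi\in L\otimes L$ is uniquely a series $\sum c_{z,w}\,e_z\otimes e_w$ with $c_{z,w}\in\kappa$ and $b-n<w\leq b$. Put
$$\lambda\varphi=\sum_z c_{z,0}e_z,\qquad \delta_L(\varphi)=\min\{z+w:c_{z,w}\neq0\}.$$
Then $\delta_L$ defines a ring filtration, with graded ring $\kappa[\pi^{\pm1},\pi'^{\pm1}]/(\pi^n-\pi'^n)$ for a prime element $\pi$. Leading forms are taken in this ring.

Galois scaffolds are understood as in \cite{BCE}, with any precision $\geq1$. By \cite[Cors.~4.6, 4.7]{keating}, the following are equivalent, and they imply that $b_i\equiv b\bmod n$ for all $i$.
\begin{enumerate}
\item[(a)] $L/K$ has a Galois scaffold.
\item[(b)] Some $T\in V_L$ has $p\nmid\delta_L(T)$ and a leading form with exactly two terms.
\item[(c)] If $v_L(\rho)\equiv b\bmod n$, then $v_L(\xi\rho)-v_L(\rho)\leq v_L(\xi x)-v_L(x)$ for all $\xi\in K[G]$ and $x\in L^\times$.
\end{enumerate}

\section{Extensions without a Galois scaffold and their Galois module structure}

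In \S\S2--3 we assume that $p\geq17$.

\subsection{A criterion for freeness}
Let $\rho=\prod(1-X_i^{p-1})$, so $v_L(\rho)=n-1-d$. By transitivity of the trace, $\Tr\rho=1$ and $\Tr(\rho\,\mathbb X^s)=0$ for $0<s<n$. Hence $\xi_\varphi\rho=\lambda\varphi$. Every nonzero left ideal of $K[G]$ contains the trace, so $\lambda:V_L\to L$ is bijective. Let $\varphi_x$ be the preimage of $x$. If $x\in K_i$, then $\varphi_x\in V_{K_i}$.

\begin{lemma}\label{crit}
$\euO_L$ is free over $\euA_{L/K}$ if and only if no $\varphi_{e_u}$ with $u\geq0$ contains a term $e_z\otimes e_w$ with $z<0$ and $w\leq b$.
\end{lemma}
\begin{proof}
Let $\rho_*=t^a\rho$ have valuation $b$. As $\Tr\mathbb X^s=0$ for $s\ne n-1$, the element $\Tr\rho_*$ generates $\Tr\euO_L$. So if $\euO_L=\euA_{L/K}\rho_0$ and $\rho_*=\xi\rho_0$, the augmentation of $\xi$ is a unit. The augmentation ideal is nilpotent, so $\xi\in\euA_{L/K}^\times$. Thus freeness means that $t^{-a}\xi_{\varphi_x}\in\euA_{L/K}$ for all $x\in\euO_L$. By trace duality, this says that $\varphi_x\in\euO_L\otimes t^a\euP_L^{-d}=\euO_L\otimes\euP_L^{b+1-n}$.
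\end{proof}

Consider one layer $E=K_{f-1}\subset F=K_f$. Put $X=X_f$ and $D=\Delta X$. Choose $\chi:\Gal(F/K)\to\mathbb F_p$ with $\chi(\sigma\sigma_f)=\chi(\sigma)-1$. Because $\sigma_f$ is central, $\Gamma=\chi-D$ lies in $E\otimes E$. We have $V_F=\bigoplus_{i<p}(D+\Gamma)^iV_E$, and this remains true if $\Gamma$ is changed by an element of $V_E$. Since $\lambda(D^i\psi)=X^i\lambda\psi$ for $\psi\in E\otimes E$ and $i<p$, we have for $x\in E$ and $k<p$
\begin{equation}\label{step}
\varphi_{X^kx}=\sum_{i\leq k}(D+\Gamma)^i\theta_i=\sum_{i\leq k}D^i\psi_i,\qquad \theta_i\in V_E,\quad\psi_i\in E\otimes E.
\end{equation}
Here $\psi_k=\theta_k=\varphi_x$, and the other $\theta_i$ are determined in turn by $\lambda\psi_i=0$. Only $D^k\varphi_x$ has total degree $k$ in $X,X'$. Applying this to each layer above $F$ gives the following.

\begin{lemma}\label{lift}
Let $x\in F$, and suppose that $\varphi_x$ contains the term $y_1\otimes y_2$, where the $y_i$ are monomials of $F$. If $l_1\preceq l<[L:F]$, then $\varphi_{\mathbb X^lx}$ contains $\mathbb X^{l_1}y_1\otimes\mathbb X^{l-l_1}y_2$.
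\end{lemma}

This holds for $F=K$ too, and shows that $\varphi_{e_u}$ contains $e_{u-w}\otimes e_w$ whenever $s(w)\preceq s(u)$. So freeness implies that
\begin{equation}\label{NC}
\text{there are no $u,w$ with $0\leq u<w\leq b$ and $s(w)\preceq s(u)$.}
\end{equation}
Under \eqref{h}, this is the condition $b\in\mathcal S(n)$. For $n=p^2$ it is equivalent to $b\mid p^2-1$ \cite{byott}.

\subsection{Characterizing the obstruction}
If $\Gamma$ can be chosen with $\delta_E(\Gamma)>-b_f/p$, then $D+\Gamma\in V_F$ has the same leading form as $\Delta X_f$. For $f=1$ we can take $\Gamma=0$. So if $L/K$ has no scaffold, then by (b) there is an \emph{obstructed layer}. By this we mean that:
\begin{itemize}
\item some $T\in V_E$ has leading form $Y-Y'$, where $Y=\pi_E^{-b_{f-1}}$;
\item the largest value $-\gamma$ of $\delta_E$ on $\Gamma+V_E$ satisfies $\varepsilon:=p\gamma-b_f>0$.
\end{itemize}
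Choose $\Gamma$ with $\delta_E(\Gamma)=-\gamma$, and let $\bG$ be its leading form. Put $m=[E:K]$ and $\mu=m/p$. All our forms are homogeneous, so we may set $\pi_E^m=1$ and work in $\kappa[Y,Y']/(Y^m-1,Y'^m-1)$, graded modulo $m$. There we write $T=Y-Y'$ and $x=Y^\mu$. Note that $T^m=0$.

Since the $T^s$ with $s<m$ have distinct degrees, the leading forms of elements of $V_E$ are their scalar multiples, and $v_E\circ\lambda=\delta_E$ on $V_E$. The form $\bG$ has degree $g$, where $0\leq g<m$ and $\gamma\equiv gb_{f-1}\bmod m$. It is not in $\kappa T^g$, and we may change it by elements of $\kappa T^g$.

\begin{proposition}\label{types}
Up to a nonzero scalar, $\bG$ may be taken to be one of the following, where $2\leq j\leq p-1$, and $1\leq q<\mu$ is a power of $p$.
\begin{enumerate}
\item[(A)] $x^j-x'^j$, with $g=j\mu$.
\item[(W)] $\sum_{i=1}^{p-1}x^{p-i}x'^i/i$, with $g=0$.
\item[(B)] $Y^g-Y'^g$, with $g=q+j\mu$.
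\item[(H)] $c_1x'T^q+c_2Y'^qT^\mu$, with $g=q+\mu$. If $G$ is abelian, then $c_1=c_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Gamma^p-\Gamma+\Delta(X^p-X)\in V_E$ and $p\gamma>b_f$. So $\bG^p\in\kappa[T]$. Hence
\begin{equation}\label{frob}
\text{if $Y'^{g-k}T^k$ occurs in $\bG$ and $k<\mu$, then $g\equiv k\bmod\mu$.}
\end{equation}
In $E^{\otimes3}$ put $\partial\Gamma=\Gamma_{12}+\Gamma_{23}-\Gamma_{13}$. As $\partial D=0$, this is the $K$-valued function $\chi(\sigma)+\chi(\tau)-\chi(\sigma\tau)$, where now $\chi=D+\Gamma$. So it is a polynomial over $K$ in $T_{12},T_{23}$. Therefore $\partial\bG\in\kappa[T_{12},T_{23}]$ is a $2$-cocycle of the group scheme $\alpha_m$. It is symmetric if $G$ is abelian.

By \cite[I.4.27]{jantzen}, $H^2(\alpha_m,\kappa)$ has a basis consisting of the $T_{12}^qT_{23}^{q_1}$ and the Witt cocycles $((T_{12}^q+T_{23}^q)^p-T_{12}^{pq}-T_{23}^{pq})/p$. Here $q,q_1\leq\mu$ are powers of $p$, with $q<q_1$ in the first family. These cocycles have distinct degrees modulo $m$. They are the images under $\partial$ of $Y'^{q_1}T^q$ and $W_q=(Y^{pq}-Y'^{pq}-(Y^q-Y'^q)^p)/p$. The kernel of $\partial$ in degree $g$ is spanned by $Y^g-Y'^g$. So modulo $\kappa T^g$ there are three cases.

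If $g\equiv pq$, then $\bG$ is a multiple of $W_q$, and \eqref{frob} gives $q=\mu$. This is (W). If $g=q+q_1$, then $\bG=c_1Y'^{q_1}T^q+c_2Y'^qT^{q_1}$, and \eqref{frob} gives $q_1=\mu$. This is (H). Otherwise $\bG$ is a multiple of $Y^g-Y'^g$. This contains $Y'^{g-q}T^q$, where $q$ is the largest power of $p$ dividing $g$, and \eqref{frob} gives (A) or (B).
\end{proof}

\subsection{Strings}
For a homogeneous form, let $\lambda$ (respectively $\lambda'$) be the coefficient of the monomial in $Y,Y'$ that is free of $Y'$ (respectively $Y$). Apply these coefficientwise to polynomials in an indeterminate $D$. Given $0\leq s_0<m$, let $s_k$ be the residue of $s_0-kg$ modulo $m$, and put
$$\Phi_k=(D+\bG)^kT^{s_k}/k!.$$
For $0<c<\ell\leq p$, say that the \emph{string} $(s_0;c,\ell)$ \emph{splits} if every $\kappa$-linear combination $\Phi$ of $\Phi_0,\dots,\Phi_{\ell-1}$ with $D^c\mid\lambda\Phi$ also has $D^c\mid\lambda'\Phi$. Splitting is preserved if $\ell$ is decreased or $\bG$ is rescaled.

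\begin{lemma}\label{term}
Let $y_k$ be monomials of $E$ with $v_E(y_k)=v_E(y_0)+k\gamma$, where $y_0$ has leading form in $\kappa Y^{s_0}$. Suppose that $(s_0;c,p-i)$ does not split. Then for some $k_1<c\leq k<p-i$, the coefficient of $D^{i+k_1}$ in $\varphi_{X^{i+k}y_k}$ contains the term $1\otimes y_{k_1}$.
\end{lemma}
\begin{proof}
In \eqref{step} for $X^{i+k}y_k$, induction on $a$ shows that $\theta_{i+k-a}$ and $\psi_{i+k-a}$ have $\delta_E\geq v_E(y_k)-a\gamma$. Take their parts of exactly these degrees, and differentiate $i$ times with respect to $D$. The result is a combination $\Phi$ of $\Phi_0,\dots,\Phi_k$ with $\lambda\Phi\in\kappa^\times D^k$. For $k\geq c$ these span the combinations with $D^c\mid\lambda\Phi$. So one of them has $D^c\nmid\lambda'\Phi$.
\end{proof}

The \emph{matrix} of the string has entries $\lambda(\bG^{k-i}T^{s_k})/(k-i)!$ for $0\leq i<c$ and $0\leq k<\ell$, read as $0$ when $k<i$. Its first $c$ columns are unitriangular. Call column $k$ even or odd according to the parity of $k+s_k$.

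\begin{lemma}\label{parity}
Suppose that $\bG$ changes sign when $Y$ and $Y'$ are exchanged. If a string splits, then its even and odd columns span complementary subspaces of $\kappa^c$.
\end{lemma}
\begin{proof}
The exchange, together with $D\mapsto-D$, swaps $\lambda$ and $\lambda'$ and multiplies $\Phi_k$ by $(-1)^{k+s_k}$. So the kernel of the matrix is stable under these sign changes.
\end{proof}

For type (H) we will use the following identity, valid for $0<A<m$ and $0\leq s<m$:
\begin{equation}\label{wrap}
\lambda(Y'^AT^{s+m-A})=(-1)^{A+s+1}\binom{A-1}{s}.
\end{equation}
If $(q;1,3)$ splits, then $\lambda+\lambda'$, which kills $T^q$, must kill $\bG^2T^{s_2}$. Using \eqref{wrap} with $A=2\mu,\mu+q,2q$, its value there is $2c_1c_2+2c_2^2$. So
\begin{equation}\label{Hq}
\text{in type (H), $(q;1,3)$ splits only if $c_2(c_1+c_2)=0$.}
\end{equation}

\subsection{The upper ramification numbers}
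For abelian $G$ the next result is a case of the Hasse--Arf theorem.

\begin{proposition}\label{HA}
If $\euO_L$ is free over $\euA_{L/K}$, then all the $b^{(i)}$ are integers.
\end{proposition}

Freeness persists under extension of $\kappa$, so we may take $\kappa$ algebraically closed. We use only this consequence of Lemma \ref{crit}:
\begin{equation}\label{weak}
\varphi_x\in\euO_L\otimes\euP_L^{1-n}\quad\text{for all }x\in\euO_L.
\end{equation}
It forbids the terms with $z<0$ and $w\leq0$, so it is inherited by each $K_i/K$. We may therefore suppose that $b^{(r)}$ is not an integer, but $\upsilon=b^{(r-1)}$ is. Put $e=b_{r-1}$. Then $e<b_r$ and $e\not\equiv b_r\bmod n/p$.

\subsubsection{The case $\upsilon\geq2$}
Let $W$ be the ramification group $G_e$, of order $w=pw_1$, and let $H=\langle\sigma_r\rangle$. Let $\tau$ run through coset representatives for $G/W$. Let $\omega_\tau$ be the function $(\pi'-\tau\pi)/\pi^{e+1}$ on $\tau W$, and put $\mathcal O=\prod_\tau\euO_L[\omega_\tau]\subset L\otimes L$. Modulo $\pi$, each factor is $\kappa[\omega]/(P^p)$. Here $P$ is a separable additive polynomial whose group of roots $\Omega$ is isomorphic to $W/H$.

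Let $\ell_\tau$ be the Lagrange interpolation polynomials in $\pi'$ for the nodes $\tau\pi$, and let $\Pi=\prod_\tau(\pi'-\tau\pi)$. Put
$$\vartheta=e+1+\sum_{\tau\notin W}v_L(\tau\pi-\pi)=n(\upsilon+1)/w,$$
where the equality is \cite[IV \S3, Lemma 3]{serre}. Then $B_{\tau,k}=\ell_\tau(\Pi/\pi^\vartheta)^k$ reduces to a nonzero multiple of $\omega^k$ in the factor $\tau$, and to $0$ in the others. So the $B_{\tau,k}$ with $0\leq k<w$ are a basis of $\mathcal O$. The basis $\{\pi'^i\Pi^k:i<n/w,\ k<w\}$ of $\euO_L\otimes\euO_L$ shows that
\begin{equation}\label{incl}
\euO_L\otimes\euO_L\subseteq\bigoplus\euP_L^{k\vartheta}B_{\tau,k}.
\end{equation}
The determinant of this inclusion is the $w$th power of the Vandermonde determinant of the nodes, and has valuation less than $n\vartheta/2$.

Now $V_L$ has a $K$-basis consisting of the functions equal to $(X_r'-\sigma X_r)^j$ on one coset $\sigma H$ and to $0$ elsewhere, for $0\leq j<p$. Expand $X_r$ in powers of $\pi$. We find that such a function, divided by $\pi^{j(e-b_r)}$, lies in $\mathcal O$. It reduces in one factor to a nonzero multiple of $P^p/(\omega-a)^{p-j}$, where $a\in\Omega$ corresponds to $\sigma H$. These reductions form a basis of $\mathcal O/\pi\mathcal O$.

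Let $\mathcal D_j$ be the set of degrees of polynomials in the span of the $P^p/(\omega-a)^{p-j}$, $a\in\Omega$. The coefficient of $\omega^{j-p-i}$ in $(\omega-a)^{j-p}$ is $\binom{p-j-1+i}{i}a^i$. The binomial coefficient is nonzero exactly when $i=i_0+pi_1$ with $0\leq i_0\leq j$. On $\Omega$, the function $a$ is a polynomial of degree $w_1/p$ in $a^p$. So among these powers $a^i$, those independent of the earlier ones are given by
$$i_0<j,\quad i_1<w_1/p,\qquad\text{or}\qquad i_0=j,\quad i_1<(p-j)w_1/p.$$
Thus $\mathcal D_j$ consists of the corresponding numbers $w-p+j-i$. Summing them,
\begin{equation}\label{excess}
\sum_j\sum_{k\in\mathcal D_j}k=\binom w2+\frac{w_1(w_1-1)(p-1)(2p-1)}6.
\end{equation}

For $k\in\mathcal D_j$ define a $K$-linear map $\eta_{\tau,j,k}:V_L\to L$ as follows. Take the coefficient of $B_{\tau,k}$ in $(\pi'/\pi)^{n-1}\varphi$, and project it to the summand of $L=\bigoplus_{i=0}^{n-1}K\pi^i$ with $i\equiv j(e-b_r)\bmod n$. These $p$ classes are distinct, and $\pi'/\pi\equiv1\bmod\pi\mathcal O$. So on the above basis of $V_L$, the rescaled matrix of the $\eta_{\tau,j,k}$ is block diagonal and invertible modulo $\pi$. Hence the determinant of the $\eta_{\tau,j,k}$ on that basis has the same valuation as the determinant of that basis with respect to the $B_{\tau,k}$. This equality then holds for every $K$-basis of $V_L$.

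Apply it to $\{\varphi_{e_u}:0\leq u<n\}$. By \eqref{step}, this basis has determinant $\pm1$ with respect to $\{1\otimes e_u\}$. So the common valuation is less than $\frac nw\vartheta\binom w2+\frac{n\vartheta}2$. On the other hand, \eqref{weak} and \eqref{incl} give
$$v_L(\eta_{\tau,j,k}(\varphi_{e_u}))\geq k\vartheta-n+1+n\epsilon_{j,k},$$
where $\epsilon_{j,k}\in[0,1)$ rounds up to the class of $j(e-b_r)$. Let $\bar\epsilon$ be the mean of the $\epsilon_{j,k}$. By \eqref{excess},
$$(\upsilon+1)\left(\frac{(w_1-1)(p-1)(2p-1)}{6p^2w_1}-\frac1{2w}\right)+\bar\epsilon<1.$$
As $w_1\geq p\geq17$, the bracket exceeds $0.284$. So $\upsilon=2$. But then, for each $j$, the $(p-j)w_1/p$ numbers $\epsilon_{j,k}$ with $i_0=j$ differ by nonzero multiples of $1/w_1$. Hence
$$\bar\epsilon\geq\frac1{ww_1}\sum_j\binom{(p-j)w_1/p}2\geq\frac{1-p^{-2}}6>0.166.$$
Since $3(0.284)+0.166>1$, this is a contradiction.

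\subsubsection{The case $\upsilon=1$}
Here $E=K_{r-1}$ is defined by equations $y^p-y=c/t$ with $c\in\kappa$. Over $\kappa(t)$ these define a curve of genus $0$. So $E=\kappa((1/Y))$, and $G$ acts by translations $Y\mapsto Y+a$, with $a$ in a subgroup $\Omega\subset\kappa$ of order $m$. Take $T=\Delta Y$. Choose $X=X_r$ with $X^p-X=\alpha(Y)$, a polynomial of degree $b_r$. For $a\neq0$, the corresponding $\sigma X-X$ is a polynomial $\beta_a(Y)$ with $\beta_a^p-\beta_a=\alpha(Y+a)-\alpha(Y)$. It has degree $(b_r-1)/p$, and its leading coefficient is a fixed multiple of $a^{1/p}$.

Expand $d\alpha/dY$ in powers of $\prod_{a\in\Omega}(Y-a)$, and let $k$ be the highest exponent. Its coefficient is nonconstant, because $m\nmid b_r-1$. So for some $a$ the polynomial $d\beta_a/dY$ has degree at least $km$. Thus $km<(k+1)m/p$, which gives $k=0$ and $b_r-1<m$.

It follows that $\Gamma$ is a polynomial over $\kappa$ in $Y,T$, of degree $<\mu$ in $Y$ and $<m$ in $T$. It contains $Y^{(b_r-1)/p}T^\mu$, since $a^{1/p}$ is a polynomial of degree $\mu$ on $\Omega$. Discard the terms free of $Y$. We see that the top layer is obstructed, with $\mu+(b_r-1)/p\leq\gamma<m+\mu$. The only form in Proposition \ref{types} of degree $<\mu$ in $Y$ is (H) with $c_1=0$. So $\gamma=q+\mu$ and $b_r\leq pq+1$.

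By \eqref{Hq}, we may apply Lemma \ref{term} with $i=c=1$ and $v_E(y_0)=-q$. It shows that some $\varphi_{X^{1+k}y_k}$ with $k\geq1$ contains $X\otimes y_0$. As $v_L(X^{1+k}y_k)\geq m-2b_r>0$, this contradicts \eqref{weak}. Proposition \ref{HA} is proved.

\section{Proof of Theorem \ref{main}}

Assume that $\euO_L$ is free and that $F/E$ is an obstructed layer. We must deduce (i) or (ii). By Proposition \ref{HA} we have \eqref{h}. Put $N=[L:F]$ and $U=N\varepsilon$, so that $n=pNm$. In types (B) and (H) put $Q=pq$ and $R=m/Q\geq p$. In types (A) and (W) put $Q=0$. Let $j=0$ in type (W) and $j=1$ in type (H). Then
\begin{equation}\label{U}
\varepsilon\equiv b(Q-1+jm)\bmod pm,\qquad s(-U)\equiv N(Q-1)+jn/p\bmod n.
\end{equation}

\subsection{Cuts}
Write $s(u)=y(u)+pNa(u)$ with $0\leq y(u)<pN$. Let $k(u)$ be the $N$-digit of $s(u)$, which is the exponent of $X$ in $e_u$, and let $\tau(u)$ be its $(n/p)$-digit. Note that $y(U)=N$. If $k(u)<p-1$, adding $U$ to $u$ raises $k(u)$ by $1$ and lowers $a(u)$ by $g$ modulo $m$. Put $\iota=0$ if $N>1$, and $\iota=1$ if $N=1$.

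A \emph{cut} is an integer $u$ with $0<u<U$, $p\nmid u$ and $y(u)>N$. If $u$ is a cut, then so is $u^*=U-u$. We have $y(u)+y(u^*)=(p+1)N$ and $k(u)+k(u^*)=p+\iota$.

\begin{lemma}\label{cut}
Let $u$ be a cut, let $\iota\leq i<k(u)$, and put $c=k(u)-i$. Then the string $(a(u-cU);c,p-i)$ splits.
\end{lemma}
We call this the string of $u$ \emph{from $i$}.
\begin{proof}
Suppose not. Lemma \ref{term} gives $u_1\geq u$ and $z\leq u-U$, both congruent to $u$ modulo $U$, with $k(z)\geq i$ and the following property. If $x_1$ is the $F$-part of the monomial $e_{u_1}$ and $y_1$ is the $E$-part of $e_z$, then the coefficient of $D^{k(z)}$ in $\varphi_{x_1}$ contains $1\otimes y_1$. Now $X_r$ occurs in $e_z$, because $z\equiv u\bmod p$ if $N>1$, and $k(z)\geq1$ if $N=1$. By Lemma \ref{lift}, $\varphi_{e_{u_1}}$ contains $X_r\otimes e_z/X_r=e_{-b}\otimes e_{z+b}$. This contradicts Lemma \ref{crit}.
\end{proof}

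\begin{lemma}\label{bohr}
There are no cuts if and only if $\varepsilon=1$ and $h\equiv1\bmod pN$. Suppose that cuts exist, and that $\eta\in\mathbb Z$ satisfies $\|u\eta/n\|\leq4/p$ for every cut $u$. Then, after changing $\eta$ by a multiple of $n$, we have $|U\eta|<n/2$.
\end{lemma}
\begin{proof}
If $1$ is not a cut, then $h_0=y(1)\leq N$. As $Uh_0\equiv N\bmod pN$, there are two possibilities. Either $\varepsilon=h_0=1$ and there are no cuts, or $Uh_0>pN$ and the first cuts are the integers prime to $p$ in $I=(N/h_0,pN/h_0)$.

For a cut $u$, let $\psi(u)\in[-4/p,4/p]$ be congruent to $u\eta/n$ modulo $1$. Since $16/p<1$, $\psi$ preserves additive relations with at most four terms. We can arrange that $\psi(u)=u\eta/n$ for the least cut. This is clear if it is $1$. Otherwise the four-term relations make $\psi$ affine on the cuts in $I$, and $\psi(2u)=2\psi(u)$ makes it linear there.

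If $u$ is a cut, then $y(2u)$ and $y(3u)$ are not both $\leq N$. For otherwise $y(u)\geq(p-1)N$, and then $y(2u)>N$. So the next cut $u_1$, if there is one, is at most $3u$. If $|u\eta/n|\leq4/p$, then $|u_1\eta/n|\leq12/p<1-4/p$, and hence $|u_1\eta/n|\leq4/p$. By induction this holds for all cuts. Finally $U=u+u^*$.
\end{proof}

\subsection{The case of no cuts}
Here $\varepsilon=1$ and $b\equiv-1\bmod pN$.

In types (A) and (W), \eqref{U} also gives $b\equiv-1\bmod m$. So $b=cM-1$, where $p\nmid c$ and $M$ is a power of $p$ with $M^2\geq n$. If $c>1$, then $s(M)=M\preceq n-1-(c-1)M=s(M-1)$, against \eqref{NC}. So $b=M-1$, which is (i) unless $M=n$. If $M=n$, the type is (W) by \eqref{U}. Then $e_N\in KX$, and $\bG$ contributes to $\varphi_{e_N}$ terms $e_{-w}\otimes e_w$ with $0<w\leq b$. This contradicts Lemma \ref{crit}.

In types (B) and (H) we have $h\equiv1-Q-jm\bmod pm$ and $s(m)=m$. Also $b\equiv-S\bmod m$, where $S=1+Q+\cdots$ is the sum of the powers of $Q$ below $m$. Put $w=m$ if $b>m$. Otherwise put $w=m-b=S$, so that $s(w)=m+1$. In both cases $2<w\leq b$. The $m$-digits of $s(1)$ and $s(2)$ are congruent to $-j-1$ and $-2j-1$, so one of them is nonzero. This contradicts \eqref{NC}.

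From now on we assume that cuts exist.

\subsection{Type (W)}
In types (W) and (A), $\bG$ involves only $x,x'$. The digits of $s_k$ below $\mu$ are then constant along a string and do not affect its matrix. So we replace each $s_k$ by its $\mu$-digit. With $Z=x'/x$ we may take $T=1-Z$, and $\lambda$ becomes the constant term in $\kappa[Z]/(Z^p-1)$.

In type (W), $\bG=\sum Z^i/i$ and all the $s_k$ equal one number $s$. Put $\Lambda_s(z)=\sum_{a<p}\lambda(\bG^aT^s)z^a/a!$. The operator $Z\,d/dZ$ sends $\bG$ to $T^{p-1}-1$, and $\lambda$ kills its image. Applying it to $\bG^aT^s$ gives $\Lambda_{s-1}=(1-z/s)\Lambda_s$ for $s\geq1$. Hence $\Lambda_s=\prod_{i=s+1}^{p-1}(1-z/i)$.

With $z=d/dD$, we have $\lambda\Phi_k=\Lambda_s(z)D^k/k!$ and $\lambda'\Phi_k=(-1)^s\Lambda_s(-z)D^k/k!$. So a string with $\ell\geq p-1$ splits only if $\Lambda_s(-z)/\Lambda_s(z)\equiv1\bmod z^{p-1}$. Then $\Lambda_s$ is even, and $s\in\{0,p-1\}$.

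Thus $\tau(u)\in\{0,p-1\}$ for all cuts. Lemma \ref{bohr} with $\eta\equiv h$ gives $U\eta=N$. So $\varepsilon=h=1$ and there are no cuts, a contradiction.

\subsection{Type (A)}
Now $\bG=1-Z^j$ and $s(U)=N+(p-j)n/p$.

\subsubsection{The case $j=p-1$}
Here $s_{k+1}\equiv s_k+1\bmod p$. Let $u$ be a cut with $\tau(u)=0$ or $\tau(u)>k(u)$. Its string from $\iota$ has a column $k\geq c$ with $s_k=0$. This column is nonzero, and its parity differs from that of all earlier columns. This contradicts Lemma \ref{parity}. So $1\leq\tau(u)\leq k(u)$ for all cuts. As $\tau(u)+\tau(u^*)\equiv0\bmod p$, we also get $\tau(u)\geq k(u)-1$.

Therefore $|s(u)/n-y(u)/(pN)|\leq2/p$, and Lemma \ref{bohr} applies to $\eta\equiv h(1-m)$. It gives $U\eta=N$, so $\varepsilon=1$ and $b=m-1$. If $N<m$, then $n\leq m^2$ and (i) holds.

Suppose that $N\geq m$. We have $s(3N)=3N+3n/p$. By \eqref{step}, the leading part of $\psi_2$ in $\varphi_{e_{3N}}$ is a nonzero multiple of
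$$\bG T^3-\lambda(\bG T^3)T^2=-Z^{-1}(1-Z)^4-4(1-Z)^2.$$
The coefficient of $Z$ here is $2$. So $\varphi_{e_{3N}}$ contains $e_N\otimes e_N$. The digits of $l=\lfloor N/b\rfloor=\sum_{i\geq1}\lfloor N/m^i\rfloor$ are $0$ or $1$, so $l+1\preceq2l+1<N$. Put $u=3N-(2l+1)b>0$. By Lemma \ref{lift}, $\varphi_{e_u}$ contains $e_{N-(l+1)b}\otimes e_{N-lb}$, against Lemma \ref{crit}.

\subsubsection{Some matrix entries}
Assume for the rest of \S3.4 that $2\leq j\leq p-2$. Fix a row $i$, and put $a=k-i$. The entry in column $k$ vanishes if $a+s_k\geq p$. Say that it has \emph{order} $o$ if $a+s_k=p-1-o$. This determines
\begin{equation}\label{a}
a\equiv(s_i+1+o)/(j-1)\bmod p.
\end{equation}
Such an entry exists if this residue is at most $\min(p-1-o,\ell-1-i)$.

For a polynomial in $Z$ vanishing at $1$, the value of $\lambda$ is the coefficient of $z^{p-1}$ after substituting $Z=\exp z$ modulo $z^p$. Now $\exp z-1=z\exp(z/2+z^2/24+O(z^4))$. So the entry of order $o\leq3$ is $(-1)^oj^aP_o(s_i)/a!$, where
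$$P_0=1,\quad P_1=\frac s2,\quad P_2=\frac{3s^2+(j+1)s+3j}{24},\quad P_3=\frac{s(s^2+(j+1)s+4j)}{48}.$$
Its column has the parity of $i+o$.

\subsubsection{The case $b\leq2U$}
Suppose first that $(N+1)b\leq U$. Then $U-(N+1)b$ is a cut, and its string from $\iota$ is $(j;2,p-\iota)$, with $s_1=0$. Column $1$ is odd and equals $(1,1)$. By \eqref{a}, row $0$ has an entry of order $0$, so some even column is nonzero. If $2j\not\equiv1$, row $1$ has an entry of order $0$. Its column is odd and is a nonzero multiple of $(0,1)$. If $2j\equiv1$, row $1$ has an entry of order $2$, with $a=p-6$. Its column is odd and is a nonzero multiple of $(2,5)$. In both cases the odd columns have rank $2$, against Lemma \ref{parity}.

Now suppose that $(N+1)b>U$. The least $l$ prime to $p$ with $lb>U$ satisfies $l\leq N+1$ and $lb\leq2U$. Then $2U-lb$ is a cut. Its string from $\lfloor l/N\rfloor$ is $(0;2,\ell)$, with $\ell\geq p-2$ and $s_1\equiv-j$. Column $0$ is even and equals $(1,0)$. By \eqref{a}, row $1$ has an entry of order $2$, in an odd column, and $P_2(-j)=j(j+1)/12\neq0$. Row $1$ also has an entry of order $1$ if $2j\not\equiv1$, and one of order $3$ (with $a=p-7$) if $2j\equiv1$. These lie in even columns, and $P_1(-j)=-j/2$ and $P_3(-j)=-j^2/16$ are nonzero. So the even columns have rank $2$, again against Lemma \ref{parity}.

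\subsubsection{The case $b>2U$}
By \eqref{NC} with $w=U$, every cut has $\tau(u)<p-j$. So its string from $k(u)-1$ has $c=1$ and $s_0=s_1+j$, and its first two entries are $1$. If $j$ is even, these lie in columns of opposite parity. So $j$ is odd.

Suppose that a cut has $k(u)=\iota+1$, so that this string has $\ell\geq p-1$. It has an entry of order $0$ unless $s_0=p-j$, in which case column $0$ is even. It has a nonzero entry of order $1$ unless $s_0=p-1-j$, in which case column $0$ is odd. So there are nonzero columns of both parities, which is impossible. Passing to $u^*$, we see that no cut has $k(u)=p-1$.

\begin{lemma}\label{farey}
If no cut has $k(u)=p-1$, then $b\equiv-\varepsilon\bmod pN$ and $\varepsilon<p/2$.
\end{lemma}
\begin{proof}
We have $b\equiv-\varepsilon\bmod p$. If $N=1$, the hypothesis says that the least positive residue of $b$ modulo $p$ is at least $\varepsilon$, and we are done.

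Let $N>1$. For $0<l<N$ with $p\nmid l$, the hypothesis says that the residue of $lb$ modulo $pN$ is at least $U$. Take the neighbours of $-b/(pN)$ among fractions with denominator less than $N$. Their denominators $a_1,a_2$ are coprime, $a_1+a_2\geq N$, and there are positive integers $\alpha_1,\alpha_2$ with
$$a_1b\equiv-\alpha_1,\quad a_2b\equiv\alpha_2\pmod{pN},\qquad a_1\alpha_2+a_2\alpha_1=pN.$$

Suppose that $p\mid a_2$ and $a_1>a_2$. Then $p\mid\alpha_2<2p$, so $\alpha_2=p$. Let $i=\lceil a_1/a_2\rceil$ and $l=ia_2-a_1$. The residue of $lb$ is $i\alpha_2+\alpha_1<pN/a_2+p$. This forces $a_2=p$ and $\varepsilon=1$. But then $b\equiv1\equiv-1\bmod p$, which is absurd.

So we may put $l=a_2$ if $p\nmid a_2$, and $l=a_2-a_1>0$ otherwise. The residue $l_1$ of $lb$ satisfies $a_1l_1+l\alpha_1=pN$. Hence $l\alpha_1\leq(p-a_1\varepsilon)N$. Either $l\geq N-a_1$, or $l\geq N-2a_1$ and $N\geq p^2$. So $a_1\varepsilon<p$ and $\alpha_1\leq p$. As $\alpha_1\equiv a_1\varepsilon\bmod p$, we get $\alpha_1=a_1\varepsilon$, and so $b\equiv-\varepsilon\bmod pN$. Finally $l=N-1$ gives $(2N-1)\varepsilon\leq pN$, whence $\varepsilon<p/2$.
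\end{proof}

Since cuts exist, $\varepsilon\geq2$. Put $M=\max(pN,m)$ and $M_1=n/M$. By \eqref{U} and Lemma \ref{farey}, $h\varepsilon\equiv1\bmod M$.

Suppose that $n>p^2$, so $M\geq p^2$. Let $u=p-\varepsilon\lfloor p/\varepsilon\rfloor$, so $0<u<\varepsilon$. If $M>M_1$, then $w=\varepsilon M_1\leq b$ has $s(w)=M_1$. The residue of $s(u)$ modulo $pM_1$ exceeds $pM_1/\varepsilon$, so $s(w)\preceq s(u)$, against \eqref{NC}.

If $M=M_1$, choose $i$ with $w=\varepsilon M-ib\in(0,b]$. Then $0\leq i\leq\varepsilon$, $s(w)=M+i$ and $w\equiv i\varepsilon\bmod M$. So $w\geq2\varepsilon$, unless $b=\varepsilon(M-1)$. In that case $s(U)=N+n/p$ and $j=p-1$, which is excluded. The $1$-digits of $s(u)$ and $s(u+\varepsilon)$ are $p-\lfloor p/\varepsilon\rfloor$ and the next integer. Both exceed $\varepsilon$. Their $M$-digits differ by $-j$ modulo $p$, so one is nonzero. This contradicts \eqref{NC}.

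Finally let $n=p^2$. Then $b\mid p^2-1$ by \eqref{NC}, and $b>2p/3$ because $b>2\varepsilon$ and $b\geq p-\varepsilon$. So $h=(p^2-1)/b=h_0+ph_1<3p/2$, with digits $h_0\geq2$ and $h_1\leq1$. The leading part of $\psi_{h_0-1}$ in $\varphi_{e_1}$ is a nonzero multiple of
$$(1-Z^j)(1-Z)^{h_1}-(1-Z)^{j+h_1}.$$
Let $w=\lceil p/h_0\rceil\leq b$. The digits of $s(w)$ are $h_0w-p\leq h_0-1$ and $i=h_1w+1$. If $h_1=0$, then $i=1<j$. If $h_1=1$, then $b=p-\varepsilon$, and \eqref{U} gives $j=p-h_0$ with $h_0<p/2$, so again $i<j$. Thus $Z^i$ has nonzero coefficient above. So $\varphi_{e_1}$ contains $e_{1-\varepsilon-w}\otimes e_w$, against Lemma \ref{crit}.

\subsection{Type (B)}
We first note that, in types (B) and (H),
\begin{equation}\label{deep}
\text{if $\varepsilon>1$ and $h\equiv-\eta\bmod m$ with $0<\eta<Q$, then $b<pU$.}
\end{equation}
This follows from \eqref{NC}, as $s(pU)=n-pN(Q-1)\preceq n-pN\eta=s(pN)$.

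Let $\nu(s)$ be the residue of $\lfloor s/q\rfloor$ modulo $R$.

\begin{lemma}\label{B}
In type (B), a string with $\ell\geq p-1$ and $\nu_0:=\nu(s_0)\geq\max(c,4)$ does not split.
\end{lemma}
\begin{proof}
With $\bar s=m-1-s$ we have
$$\lambda(\bG^aT^s)=\sum_{i=0}^a(-1)^i\binom ai\binom{\bar s-ig}{\bar s}.$$
If $\nu(s)+a<R$, only $i=0$ contributes, by Lucas' theorem. So columns $k\leq\nu_0$ have entry $1/(k-i)!$ in each row $i\leq k$. The unique relation among columns $0,\dots,c$ then involves all of them. If the string splits, they have the same parity, and every column of the other parity is zero.

Let $\tau_k$ be the residue of $\lfloor s_0/\mu\rfloor-kj$ modulo $p$. Suppose that $\tau_k=p-l$ with $1\leq l\leq4$. If $k>\nu_0$, then $\nu(\bar s_k)=k-\nu_0-1$ and $\bar s_k$ has $\mu$-digit $l$. So for $1\leq i\leq k$,
$$\binom{\bar s_k-ig}{\bar s_k}=\pm\binom{i-1}{k-\nu_0-1}\binom{ij}{l},$$
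with a fixed sign. The right side is a polynomial in $i$ of degree less than $k$ that vanishes at $0$. Hence $\lambda(\bG^kT^{s_k})=1$, just as for $k\leq\nu_0$. In either range, $k+s_k-\tau_k$ has the parity of $s_0-\tau_0$. At least three of the four values of $l$ occur. So there are nonzero columns of both parities.
\end{proof}

For a cut $u$, put $\nu=\nu(a(u-U))$ and $c=k(u)-\iota$. By Lemma \ref{B}, $\nu\leq3$ or $\nu\geq R-c+1$. The same holds for the numbers $\nu^*,c^*$ attached to $u^*$. We have $c+c^*\leq p$, and $\nu+\nu^*\equiv0\bmod R$ by \eqref{U}. So $\nu\leq3$ or $\nu^*\leq3$, and both are within $3$ of a multiple of $R$.

Therefore $\|uph/n\|\leq4/p$ for all cuts. Lemma \ref{bohr}, applied to $-ph$, gives $h\equiv-\eta\bmod n/p$ with $\eta\varepsilon=Q-1$. If $N>1$, or if $b=\eta=1$, then $s(-U)=N(Q-1)$, against \eqref{U}. So $N=1$, and $b\eta\equiv1\bmod m$ gives $b>m/\eta>p\varepsilon$. As cuts exist, $\varepsilon>1$. This contradicts \eqref{deep}.

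\subsection{Type (H)}

\subsubsection{The case $c_1+c_2\neq0$}
If $s_0\geq g$, then $\lambda(\bG T^{s_1})=0$ and $\lambda'(\bG T^{s_1})=\pm(c_1+c_2)$, so $(s_0;1,2)$ does not split. Thus $a(u-U)<g$ for every cut, and $s(-u^*)<2n/p$. Lemma \ref{bohr} gives
$$h\equiv-\eta\bmod n,\qquad\eta\varepsilon=m+Q-1.$$

Suppose that $\eta=1$, so $s(u)\equiv-u$. The cut $U-(NQ+N+1)$ shows that $(q;1,3)$ splits. By \eqref{Hq} we may take $\bG=x'T^q$. The cut $NQ+1$ has $k(u)=p-1$. Its string from $p-3$ has $c=2$, $s_1=\mu-1$ and $s_2=m-q-1$. Here
$$\Phi_2-\Phi_1=\tfrac12D^2T^{s_2}+D(x'T^{m-1}-T^{\mu-1})-x'T^{\mu+q-1}.$$
Modulo $D^2$ this is killed by $\lambda$ but not by $\lambda'$, a contradiction.

So $\eta>1$. Then $b>n/\eta>(p-1)\varepsilon$, and we will contradict \eqref{NC}. In $s(\varepsilon)=n-m-Q+1$, every digit from the $Q$-digit up is $p-1$, except the $m$-digit, which is $p-2$. Let $w\in(\varepsilon,b-\varepsilon]$ be a multiple of $Q$. One of $s(\pm w)$ has $m$-digit less than $p-1$. So $s(w)\preceq s(\varepsilon)$, or $s(\varepsilon+w)=s(\varepsilon)-s(-w)\preceq s(\varepsilon)$. Hence there is no such $w$, and $Q>b-2\varepsilon>(b+\varepsilon)/2$. But $Q\mid b+\varepsilon$ by \eqref{U}, so $b+\varepsilon=Q$.

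Put $M=n/Q=pNR$. From $s(Q)=s(b+\varepsilon)=n-m-Q$ we get $\eta=R+1+lM$ for an integer $l$. Then $lM\varepsilon=(R+1)b-1$, so $l\geq1$. Also $b\equiv1\bmod R$ and $b>1$, so $R\mid Q$ and $\varepsilon\geq R-1$. Put
$$i=\lfloor R/l\rfloor,\qquad i_1=R+1-il\in[1,l],\qquad w=M\varepsilon-ib=(i_1b-1)/l.$$
Then $s(w)=M+i$ and $i_1M(R-1)/(R+1)-1<w\leq b$. Both $s(1)$ and $s(1+M)$ are congruent modulo $M$ to $M-R-1\succeq i$. Their $M$-digits are congruent to $-l-1$ and $-l-2$. If $l\not\equiv-1\bmod p$, then \eqref{NC} fails with $u=1$. Otherwise $l\nmid R$, so $i_1\geq2$ and $w>M+1$. Then \eqref{NC} fails with $u=1+M$.

\subsubsection{The case $c_1+c_2=0$}
Now $G$ is nonabelian, and Lemma \ref{parity} applies to $\bG=x'T^q-Y'^qT^\mu$. Let $s_0$ have $\mu$-digit $\tau\geq1$, and put $\nu=\nu(s_0)$. Let $k$ be the even one of $\tau+1,\tau+2$, and assume that $k<\ell$. Then $s_k=s_0+m-kg$, so columns $0$ and $k$ have opposite parities. By \eqref{wrap} and Lucas' theorem,
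$$\pm\lambda(\bG^kT^{s_k})=(-1)^\nu\binom{k-1}\tau+\sum_{i\geq1}(-1)^i\binom ki\binom{i-1}\nu\binom{k-i}\tau.$$
Only $i\leq2$ contributes. The value is one of $\pm1$, $-\tau$, $\pm(\tau+1)$, $\pm\tau(\tau+1)/2$. So column $k$ has a nonzero entry in row $0$.

Let $u$ be a cut and $z=u-U$. If $\tau(z)\geq1$, the string of $u$ from $k(z)$ shows that $k(z)+\tau(z)\geq p-2$. Suppose that $\tau(z)=0$ and $2\leq k(z)\leq p-4$. The string from $k(z)-1$ has $\tau\in\{1,2\}$ and $\ell\geq5$. Its first two columns are $(1,0)$ and $(0,1)$, of opposite parities, so column $k$ contradicts Lemma \ref{parity}.

Put $\psi(z)=s(z)/n+y(z)/(pN)$. We have shown that $\|\psi(z)\|\leq3/p$ or $\psi(z)\geq1-2/p$. By \eqref{U},
$$\psi(-u)+\psi(-u^*)-N(Q-1)/n\in\{1,2\}.$$
So $\|\psi(-u)\|\leq4/p$ for all cuts. Lemma \ref{bohr} with $\eta\equiv-h(1+m)$ gives
$$\eta\varepsilon=Q-1,\qquad b\eta=m+1+ln,\quad 0\leq l<\eta.$$

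Suppose that $l\geq1$. Then $b>n/\eta>pU$, so $\varepsilon=1$ by \eqref{deep}. Modulo $\eta=Q-1$, the number $-l$ is then a sum of two powers of $p$ below $Q$. So $l>\eta/2$ and $b>n/2$. Also $b\neq n-1$, since $n\nmid m+Q$. Now $s(n-b)=1\preceq s(1)$ contradicts \eqref{NC}.

Thus $b\eta=m+1$. As $\eta$ divides $Q-1$ and $R+1$, we have $\eta^2<m$, and so $b^2>m$. Since $p^2\leq m<n$, this is (ii). The proof of Theorem \ref{main} is complete.

\subsection{Proof of Corollary \ref{iff}}
The hypotheses exclude (i) and (ii). So necessity follows from Theorem \ref{main} and \eqref{NC}.

Conversely, suppose that there is a scaffold and that $b\in\mathcal S(n)$. By (c), $\delta_L=v_L\circ\lambda$ on $V_L$. At an obstructed layer $\varphi_X$ would violate this. So at every layer we can choose $\Gamma=\Gamma_f$ with $p\,\delta_E(\Gamma_f)+b_f>0$. This integer is congruent to $b$ modulo $p$, so it is at least $b$. In $e_u$ with $0\leq u<n$, replace each $X_f$ by $\Delta X_f+\Gamma_f$. We obtain $\varphi\in V_L$ with $v_L(\lambda\varphi)=u$. Each term $e_z\otimes e_w$ of $\varphi$ has $z+w\geq u+b$, or has $z+w=u$ and $s(w)\preceq s(u)$. By \eqref{NC}, $w\leq b$ then implies $z\geq0$. The elements $\lambda\varphi$ form a basis of $\euO_L$, so Lemma \ref{crit} shows that $\euO_L$ is free.

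\section{Examples: $b=p^k-1$}

We show that no residue can be removed from (i).

\begin{theorem}
Let $p$ be odd and $r/2\leq k<r$. There is a fully ramified elementary abelian extension $L/K$ of degree $p^r$ with $b=p^k-1$, such that $\euO_L$ is free over $\euA_{L/K}$ and $L/K$ has no Galois scaffold.
\end{theorem}
\begin{proof}
Put $q=p^k$, $\theta=t^{1/n}$ and $y_0=\theta^{-q}(1+\theta)$. As $dy_0/d\theta=\theta^{-q}\neq0$, we have $\theta=J(y_0)$ for a polynomial $J$ over $K$. Let $\Omega$ be the $\mathbb F_p$-span of $t^C,\dots,t^{C+r-1}$, and let $L=K(y)$, where
$$\prod_{a\in\Omega}(y+a)=y_0^n=t^{-q}(1+t).$$
As $C\to\infty$ we have $y\to y_0$, and $\pi=J(y)\to\theta$. So for large $C$, the extension $L/K$ is fully ramified with group $\Omega$ and prime element $\pi$. The multiplication table of $\{\pi^i:0\leq i<n\}$ and the coordinates of $y$ in this basis converge to those for $\theta$ and $y_0$. By Taylor's formula, $v_L(\sigma y-y)=v_L(\sigma\pi-\pi)-q$ for $\sigma\neq1$. Hence $b=q-1$.

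Let $\lambda_1$ extract the coefficient of $1\otimes1$ in the $L$-basis $\{1\otimes\pi^i\}$. Then $\lambda_1\varphi=\xi_\varphi\rho_1$ for some $\rho_1$ of valuation $n-1-d$. Note that $\Delta y\in V_L$. We claim that:
\begin{itemize}
\item there are elements $t^a(\Delta y)^l\in\euO_L\otimes\euP_L^{q-n}$ whose images under $\lambda_1$ form a basis of $\euO_L$;
\item some polynomial $\varphi$ in $\Delta y$ over $K$ has $v_L(\lambda_1\varphi)>\delta_L(\varphi)$.
\end{itemize}
The first claim gives freeness, as in the proof of Lemma \ref{crit}. The second shows that (c) fails. Both are open conditions, so it suffices to check them in $K(\theta)$.

Put $\zeta=\theta^q$ and $n_1=n/q$. Since $n\mid q^2$, we have $(\Delta y_0)^q=t^{-q^2/n}\Delta\zeta$. For $0\leq i<q$ and $0\leq j<n_1$, let $l$ be the residue of $j-i$ modulo $n_1$. Up to a power of $t$, the element $(\Delta y_0)^{i+qj}$ is a combination of terms
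$$\theta^{i_1}\zeta^{l+a}\otimes\theta^{i_2}\zeta^{-a},\qquad i_1,i_2\geq0,\quad i_1+i_2\leq i,\quad 0\leq a<n_1.$$
These lie in the required lattice. Its image under $\lambda_1$ is $\zeta^l$ times a monic polynomial of degree $i$ in $\theta$, and these images form a basis. This proves the first claim.

For the second, take $\varphi=\Delta y_0-t^{-1}(\Delta\zeta)^{n_1-1}$. Its part of degree $-q$ is
$$\zeta^{-1}-\zeta'^{-1}-\sum_{a=0}^{n_1-1}\zeta^{-1-a}\zeta'^a.$$
This is nonzero, and $\lambda_1$ kills it.
\end{proof}

\begin{thebibliography}{BCE18}

\bibitem[Aib03]{aiba} A.~Aiba, \emph{Artin--Schreier extensions and Galois module structure}, J. Number Theory \textbf{102} (2003), 118--124.

\bibitem[Bon00]{bon1} M.~V. Bondarko, \emph{Local Leopoldt's problem for rings of integers in abelian $p$-extensions of complete discrete valuation fields}, Doc. Math. \textbf{5} (2000), 657--693.

\bibitem[Bon02]{bon2} M.~V. Bondarko, \emph{Local Leopoldt's problem for ideals in totally ramified $p$-extensions of complete discrete valuation fields}, Contemp. Math. \textbf{300} (2002), 27--57.

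\bibitem[Bon07]{bon3} M.~V. Bondarko, \emph{Leopoldt's problem for Abelian totally ramified extensions of complete discrete valuation fields}, St. Petersburg Math. J. \textbf{18} (2007), 757--778.

\bibitem[Byo08]{byott} N.~P. Byott, \emph{On the integral Galois module structure of cyclic extensions of $p$-adic fields}, Q. J. Math. \textbf{59} (2008), 149--162.

\bibitem[BCE18]{BCE} N.~P. Byott, L.~N. Childs and G.~G. Elder, \emph{Scaffolds and generalized integral Galois module structure}, Ann. Inst. Fourier \textbf{68} (2018), 965--1010.

\bibitem[BE13]{BE} N.~P. Byott and G.~G. Elder, \emph{Galois scaffolds and Galois module structure in extensions of characteristic $p$ local fields of degree $p^2$}, J. Number Theory \textbf{133} (2013), 3598--3610.

\bibitem[dST07]{deSmit} B.~de Smit and L.~Thomas, \emph{Local Galois module structure in positive characteristic and continued fractions}, Arch. Math. \textbf{88} (2007), 207--219.

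\bibitem[Eld09]{elder} G.~G. Elder, \emph{Galois scaffolding in one-dimensional elementary abelian extensions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1193--1203.

\bibitem[EK23]{EK} G.~G. Elder and K.~Keating, \emph{Galois scaffolds for $p$-extensions in characteristic $p$}, arXiv:2308.02775.

\bibitem[Jan03]{jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kea20]{keating} K.~Keating, \emph{Galois scaffolds and semistable extensions}, J. Number Theory \textbf{207} (2020); arXiv:1811.00630.

\bibitem[Ser79]{serre} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\end{thebibliography}
\end{document}
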